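\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[scale=0.75,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\anchor}{anchor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Worst-Case Self-Pruning via a Single Greedy Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Haeupler and Roeyskoe proved that semi-hypercubes, a family of hypercube-like routers, are \emph{self-pruning} in the worst case: after each deletion, removing a few more vertices returns the graph to the family. A pruning algorithm has to protect two properties of every cluster of the graph:
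\begin{enumerate}
\item[a)] size: all surviving child clusters but one are nearly full;
\item[b)] connectivity: the exceptional child keeps most of its edges to the others.
\end{enumerate}
The original proof alternates between two selection rules, one for each property, and analyzes each by a two-parameter recurrence.

This paper gives a short proof of the same theorem, with the same bounds. One greedy rule protects both properties, because discarding an above-average part of a set cannot raise its average. We also give short, self-contained derivations of the theorem's two consequences for general routers: worst-case pruning while maintaining an oblivious routing, and while maintaining explicit paths for a changing demand.
\end{abstract}

\section{Introduction}

We give a short proof of the worst-case self-pruning theorem of Haeupler and Roeyskoe~\cite{HR25}, based on one greedy rule and one harmonic sum.

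A \textit{router} is a graph in which every demand of bounded load can be sent along short paths with low congestion. In a structured router such as the hypercube, the paths are also easy to find. When parts of a router fail, \textit{pruning} gives up a few more vertices so that the rest is again a router. In general, this destroys the structure that made the paths easy to find.

Haeupler and Roeyskoe found a family of structured routers, the $(k,d,\tau)$-semi-hypercubes, within which one can keep pruning until no vertex is left. Their bound on the number of pruned vertices holds for every single deletion. This \textit{worst-case} guarantee is the technical heart of their paper. The difficulty is that the algorithm must repeatedly choose which cluster to give up next, and that the two conditions defining the family suggest different choices. This raises a question:

\begin{quote}
\textit{Can a single choice serve both conditions?}
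\end{quote}

It can. We add the two measures of damage, giving one of them a small weight, and always give up the cluster for which the sum is largest.

\section{Our Results}

The main result is a new proof of the Algorithmic Self-Pruning theorem of~\cite{HR25}, which is stated there for $\tau\le\frac1{4350d}$. The definitions are in Section~\ref{sec:defs}.

\begin{theorem}[Self-Pruning]\label{thm:main}
Let $H$ be a $(k,d)$-semi-hypercube on $n=k^d$ vertices, with $k\ge16d$, and let $0<\tau\le\frac1{100d}$. There is a deterministic algorithm that maintains a shrinking vertex set $V$, initially $[k]^d$, under any number of updates $\textsc{Delete}(v)$ with $v\in V$. An update removes $v$ and some further vertices from $V$, after which $H[V]$ is a $(k,d,\tau)$-semi-hypercube. In the worst case, an update
\begin{itemize}
\item removes $\bigO(\log(n)/\tau)^d$ vertices, and
\item takes work $dk^3\cdot\bigO(\log(n)/\tau)^d$.
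\end{itemize}
\end{theorem}

The whole proof is in Section~\ref{sec:pruning}. It keeps the trimming schedule of~\cite{HR25} and simplifies the rest in three ways.

\begin{itemize}
\item \textbf{One rule.} In~\cite{HR25}, low-degree vertices are marked, and the choice of the next cluster alternates, with period $2d+1$, between the smallest and the most marked one. We always take the cluster of highest score.
\item \textbf{One average.} The analysis in~\cite{HR25} solves two recurrences, each for the worst $j$ out of $k'$ clusters, and each needs a further argument for updates in which the choice is made several times. We follow the average score of one shrinking set. A single charging argument (Lemma~\ref{lem:charge}) covers both conditions, all depths and all updates.
\item \textbf{Plain counters.} To bound worst-case work, \cite{HR25} maintains every mark set that a cluster might later receive. Our score is linear, so it can be read off from edge counts.
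\end{itemize}

The headline results of~\cite{HR25} are two consequences for arbitrary routers. We prove these too, in Sections~\ref{sec:oblivious}--\ref{sec:embedding}, which are not needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:oblivious}
Let $G$ be an $h$-length $\kappa$-congestion router with $n$ vertices and $m$ edges, where $h,\kappa\ge1$, and let $d=\bigO(\sqrt{\log n/\log\log n})$ be a positive integer. Under any sequence of edge deletions, one can deterministically maintain a shrinking set $V'$, initially $V(G)$, and an oblivious routing on the undeleted edges of $G[V']$, such that
\begin{itemize}
\item the congestion on demands of load $1$ is $\kappa h\cdot n^{\bigO(1/d)}$;
\item paths have length $\bigO(hd^3)$ and can be sampled with expected work $\bigO(hd^3)$;
\item every deletion removes at most $\kappa h\cdot n^{\bigO(1/d)}$ vertices from $V'$ and takes work $\kappa h\cdot n^{\bigO(1/d)}$.
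\end{itemize}
Initialization takes work $\bigO(m)+h\cdot n^{1+\bigO(1/d)}$, plus that of routing one integral demand of load $n^{\bigO(1/d)}$ in $G$ with length $\bigO(h)$ and congestion $\kappa\cdot n^{\bigO(1/d)}$.
\end{corollary}

\begin{corollary}\label{cor:explicit}
In the setting of Corollary~\ref{cor:oblivious}, let $D$ be an integral demand of load $L$. After each deletion and its pruning, pairs $D^+$ are added to $D$ and pairs $D^-$ are removed, so that $D$ is again a demand of load $L$ on $V'$. One can deterministically maintain explicit paths for $D$ in the remaining graph, of length $h\cdot2^{\bigO(d)}$ and congestion $L\kappa h\cdot n^{\bigO(1/d)}$. Each update changes at most
\[R:=L\kappa h\cdot n^{\bigO(1/d)}+|D^+|+|D^-|\]
paths and takes work $Rh\cdot n^{\bigO(1/d)}$. Initialization takes additional work $Lh\cdot n^{1+\bigO(1/d)}$.
\end{corollary}

The recourse bound of~\cite{HR25} has $2^{\bigO(d)}|D^-|$ in place of $|D^-|$. That paper also maintains explicit paths on a semi-hypercube under vertex and edge \emph{insertions}. The corollaries do not need this, and we do not reprove it.

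\section{Related Work}

\textbf{Self-Pruning.} The closest work is~\cite{HR25}, which to our knowledge has the only earlier proof of Theorem~\ref{thm:main}. We use none of its lemmas, but we do use its ideas. The graph family, target children, the recursive \textsc{Trim} operation and its schedule all come from there, and our anchors play the role of its passing down of marks. Sections~\ref{sec:oblivious} and~\ref{sec:embedding} streamline its oblivious routing and its embedding argument. What is new here is the combined score, its analysis, and the routing scheme of Section~\ref{sec:explicit}.

\textbf{Expander and Router Pruning.} Saranurak and Wang~\cite{SW19} prune expanders with amortized guarantees, and Meierhans, Probst Gutenberg and Saranurak~\cite{MPS25} prune a $\phi$-expander with worst-case recourse and work $\tilde{\bigO}(1/\phi^2)$. Chuzhoy and Parter~\cite{CP25} prune a recursively built router under a limited number of deletions. Haeupler and Paramonov~\cite{HP26} maintain paths of polylogarithmic length and congestion in a decremental expander, with randomization and amortized work. These results do not combine a worst-case pruning bound with a constant loss in path length.

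\textbf{Cup Games.} If an adversary pours water into cups and we always empty the fullest one, the water level stays below a harmonic sum. This principle is classical in deamortization~\cite{DS87,LO88} and scheduling~\cite{ABF03}, and it is usually proved by considering averages over sets of cups. The recurrences of~\cite{HR25} and our averaging argument are both forms of it.

\textbf{Routing.} Routing through a random midpoint is due to Valiant; see~\cite{VB81}. Section~\ref{sec:explicit} adapts the pigeonhole argument of Clos~\cite{Clo53} for nonblocking switching networks.

\section{Preliminaries}

\textbf{Demands.} A \textit{demand} gives a nonnegative value to each ordered pair of vertices. It has \textit{load} $L$ if every vertex sends and receives at most $L$ in total. An \textit{integral} demand is a multiset of pairs.

\textbf{Routers.} Paths may repeat vertices. The \textit{congestion} of a weighted set of paths is the largest total weight crossing an edge. A graph is an \textit{$h$-length $\kappa$-congestion router} if every demand of load $1$ can be routed fractionally with congestion $\kappa$ on paths of length at most $h$.

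\textbf{Oblivious Routing.} An \textit{oblivious routing} fixes a distribution over $s$--$t$ paths for every pair $(s,t)$. It routes a demand by splitting each value according to the distribution of its pair.

\textbf{Work.} Arithmetic operations and array accesses take unit time, and demand pairs are addressed by pointers.

\section{Semi-Hypercubes and Proof Overview}

\subsection{Semi-Hypercubes}\label{sec:defs}

A \textit{cluster} of \textit{height} $j$ is the set of all $k^j$ strings in $[k]^d$ with a given prefix of length $d-j$. The clusters form a complete $k$-ary tree whose root is $[k]^d$ and whose leaves are the single vertices.

\begin{definition}
A graph $H$ on $[k]^d$ is a \textit{$(k,d)$-semi-hypercube} if the edges between any two sibling clusters form a perfect matching.
\end{definition}

If $u$ lies in a cluster $A$ and $B$ is a sibling of $A$, the neighbor of $u$ in $B$ is its \textit{partner} in $B$. The partner of $u$ in $A$ is $u$ itself.

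Vertices in the current set $V$ are \textit{live}, and the others are \textit{dead}. Clusters and partners always refer to the full graph $H$, dead vertices included. Let $\mu(u)$ be $1$ if $u$ is dead and $0$ otherwise. For a function $f$ on vertices and a nonempty set $X$, we write $f(X)$ for the \emph{average} of $f$ over $X$. Thus $\mu(X)$ is the dead fraction of $X$. A cluster is \textit{live} if it contains a live vertex. A live cluster $A$ is \textit{healthy} if $\mu(A)\le\tau$, and \textit{critical} otherwise.

\begin{definition}[\cite{HR25}]\label{def:shc}
The induced graph $H[V]$ is a \textit{$(k,d,\tau)$-semi-hypercube} if every non-leaf cluster $\pi$ satisfies the following.
\begin{enumerate}
\item \textit{Size:} at most one child of $\pi$ is critical.
\item \textit{Connectivity:} if $\pi$ has a critical child $T$ and $k'$ healthy children, then $H[V]$ has at least $\frac9{10}k'|V\cap T|$ edges between $T$ and its siblings.
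\end{enumerate}
\end{definition}

\subsection{Overview of the Pruning}

\textbf{Size.} Each cluster empties its children one at a time. The child being emptied is its target, and the children whose turn has not come are waiting. Every death in a waiting child is answered by killing $\rho$ vertices in the target. If the next target is always the child with the largest $\mu$, this is a cup game, and the waiting children keep $\mu=\bigO(\log(n)/\rho)$.

\textbf{Connectivity.} For a vertex $u$ of a target $T$, let $\lambda(u)$ be the dead fraction of its partners in the waiting siblings of $T$. We need the average of $\lambda$ over the live part of $T$ to stay below $\frac1{10}$. Over all of $T$ the average is at most $\tau$, so $T$ only has to avoid leaving its bad vertices for last. This suggests that $T$ should choose its own targets by $\lambda$ and not by $\mu$. Once $T$ is down to one child, that child takes over this duty.

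\textbf{The Score.} We choose by $\mu+\frac\tau2\lambda$. The second term never exceeds $\tau/2$, so it uses only half of the slack in the size condition. In the other direction, deaths in waiting children add only $\bigO(\log(n)/\rho)$ to the average score. For a suitable $\rho=\Theta(\log(n)/\tau)$ this is a small fraction of $\tau/2$, so the score still controls $\lambda$.

\section{Worst-Case Self-Pruning}\label{sec:pruning}

We first give the algorithm and prove Theorem~\ref{thm:main} assuming two lemmas, one for each condition of Definition~\ref{def:shc}. Both then follow from the charging argument of Section~\ref{sec:charge}.

\subsection{The Algorithm}

Set
\[\eps:=\tau/2,\qquad \delta:=\eps/100,\qquad \rho:=\lceil2(1+\ln n)/\delta\rceil .\]
Every non-root cluster is \textit{waiting} until its parent \textit{picks} it, and stays picked from then on. Let $W_\sigma$ be the union of the waiting children of $\sigma$. A live picked child of $\sigma$ is called its \textit{target}. A cluster picks only when it has no target, so it never has more than one.

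When a cluster is picked, it may receive one of its ancestors as its \textit{anchor}. Until then its anchor is $\bot$. For a vertex $u$ in a picked child of a cluster $\pi$ with $W_\pi\ne\emptyset$, let $\lambda_\pi(u)$ be the fraction of the waiting children of $\pi$ in which the partner of $u$ is dead. Put $\lambda_\bot:=0$. The \textit{score} that $\sigma$ gives to $u\in\sigma$ is
\[s_\sigma(u):=\mu(u)+\eps\,\lambda_{\anchor(\sigma)}(u).\]

\begin{algorithm}[H]
\caption{Greedy self-pruning}\label{alg:main}
\begin{algorithmic}[1]
\Function{Trim}{$\sigma$} \Comment{$\sigma$ is live; exactly one of its vertices dies}
  \If{$\sigma$ is a leaf} kill its vertex and \Return \EndIf
  \While{$\sigma$ has no target}
    \State pick a waiting child $A$ of $\sigma$ with the largest $s_\sigma(A)$
    \State $\anchor(A)\gets\sigma$ if $\sigma$ still has a waiting child, and $\anchor(A)\gets\anchor(\sigma)$ otherwise
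  \EndWhile
  \State \textsc{Trim}(the target of $\sigma$)
\EndFunction
\Statex
\Function{Delete}{$v$}
  \State kill $v$
  \For{$j=1,\dots,d$} \Comment{round $j$}
    \State let $\sigma$ be the cluster of height $j$ containing $v$
    \State let $r$ be the number of vertices killed so far in this update
    \State call $\textsc{Trim}(\sigma)$ exactly $\min(\rho r,|V\cap\sigma|)$ times
  \EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

Suppose that a live cluster $\sigma$ has anchor $\pi\neq\bot$. Then $\sigma$ and all clusters strictly between $\sigma$ and $\pi$ are picked and live, so they are targets. This gives the first of two facts.
\begin{enumerate}
\item[(F1)] Ever since $\sigma$ was picked, $W_\pi$ has been the same nonempty set, and every call $\textsc{Trim}(\pi)$ has led to a call $\textsc{Trim}(\sigma)$.
\item[(F2)] For any live $\sigma$, the function $s_\sigma$ changes only when $\sigma$ is picked and when a vertex dies. A death raises $\sum_{u\in\sigma}s_\sigma(u)$ by at most $1$, and it affects the scores on $W_\sigma$ only if it occurs in $W_\sigma$ or in $W_{\anchor(\sigma)}$.
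\end{enumerate}
The second fact follows from the first, since a vertex outside $\sigma$ has at most one neighbor in $\sigma$.

The following two lemmas hold at any time between updates.

\begin{lemma}[Size]\label{lem:size}
Every waiting child of a live cluster is healthy. Every target was healthy when it was picked.
\end{lemma}

\begin{lemma}[Connectivity]\label{lem:conn}
If a cluster $\pi$ has a target $T$ and a waiting child, then $\lambda_\pi(V\cap T)\le\frac1{10}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:size}, the only child of a cluster that can be critical is its target. If the target is critical, the healthy children are exactly the waiting ones. The connectivity condition is then Lemma~\ref{lem:conn}, or is trivial if no child is waiting. Each round multiplies the number of killed vertices by at most $\rho+1$, so an update kills at most $(\rho+1)^d=\bigO(\log(n)/\tau)^d$ vertices.

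For the work bound, every cluster $A$ counts its dead vertices. For each sibling $B$ of $A$ or of an ancestor of $A$, it also counts its vertices whose partner in $B$ is dead. These $\bigO(nkd)$ counters start at zero, and a death changes $\bigO(kd^2)$ of them. A score $s_\sigma(A)$ is computed from at most $k$ counters, so a pick takes work $\bigO(k^2)$. A call to \textsc{Trim}, with its recursion, makes at most $dk$ picks. The work per killed vertex is therefore $\bigO(dk^3)$.
\end{proof}

\subsection{Charging Deaths to Trims}\label{sec:charge}

For the rest of this section, fix a time between updates and call it \textit{now}. A \textit{hit on $\sigma$} is the death of a vertex that lies in $W_\sigma$ at that moment.

\begin{lemma}\label{lem:charge}
Let $Y$ be a set of vertices. Say that a past hit on a cluster $\sigma$ is \emph{charged to $Y$} if $\sigma$ is now live and every call $\textsc{Trim}(\sigma)$ since the hit has killed a vertex of $Y$. Let the \emph{cost} of such a hit be $2/|V\cap Y|$, evaluated just after the hit. Then the total cost of the hits charged to $Y$ is at most $\delta$.
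\end{lemma}

\begin{proof}
Consider a charged hit on a cluster $\sigma$ of height $j$, during $\textsc{Delete}(v)$. A vertex killed in round $i$ lies in a picked child of each of its ancestors of height at most $i$. So the hit comes before round $j$, and hence $v\in\sigma$. As $\sigma$ is still live, round $j$ makes all of its $\rho r$ calls $\textsc{Trim}(\sigma)$, which is $\rho$ calls for each earlier death of the update. We can therefore assign to every charged hit $\rho$ later deaths in $Y$, with no death assigned twice.

Let the death that lowers $|V\cap Y|$ from $i$ to $i-1$ pay $2/(\rho i)$. Since $|V\cap Y|$ only decreases, the deaths assigned to a hit cover its cost. The total payment is at most $\frac2\rho\sum_{i=1}^n\frac1i\le\delta$.
\end{proof}

By (F2), one death raises the average score of a set $X$ by at most $1/|X|$. So as long as $|V\cap Y|\le2|X|$, a charged hit raises this average by at most its cost. Each of the two remaining proofs follows one such set $X$ through time.

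\subsection{Proof of Lemma~\ref{lem:size}}

\begin{proof}
Let $\sigma$ be live, and let $A$ be a waiting child or the target of $\sigma$. Let $Y$ be the union of $A$ and all children that $\sigma$ has picked up to now. We follow the set $X:=Y\cap W_\sigma$ from the beginning until the last moment at which $A$ is waiting. At that moment $X=A$. Throughout, $V\cap Y$ is covered by $X$ and at most one more child, so $|V\cap Y|\le2|X|$. The average $s_\sigma(X)$ starts at $0$ and changes in three ways.
\begin{itemize}
\item \textit{$\sigma$ picks a child.} This removes from $X$ a child of largest score, so the average does not rise.
\item \textit{$\sigma$ is picked.} This happens at most once and adds at most $\eps$.
\item \textit{There is a hit on $\sigma$ or on its anchor.} Every call $\textsc{Trim}(\sigma)$ so far has killed a vertex of $Y$. Together with (F1), this shows that these hits are charged to $Y$. They add at most $\delta$ in total.
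\end{itemize}
At the last moment, therefore, $\mu(A)\le s_\sigma(A)\le\eps+\delta\le\tau$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:conn}}

\begin{proof}
Put $C_0:=T$, and as long as $C_i$ now has no waiting child, let $C_{i+1}$ be its target. No $C_i$ is a leaf, since a live leaf is killed as soon as it is picked. So the chain ends with a cluster $C_\ell$ that has a waiting child, and $\ell<d$.

By Lemma~\ref{lem:size}, each $C_i$ was healthy when it was picked. At that moment at most $\tau k$ of its children had no live vertex, and at most one other child was picked, so
\begin{equation}\label{eq:gamma}
|W_{C_i}|\ge\gamma|C_i|,\qquad\text{where }\gamma:=1-\tau-\tfrac1k\text{ satisfies }\gamma^d\ge1-\tfrac1{100}-\tfrac1{16}\ge0.9 .
\end{equation}
Since $C_{i+1}$ is the last of the $k$ children of $C_i$ to be picked, it was still waiting then. Hence $C_0,\dots,C_\ell$ were picked in this order, and all received the anchor $\pi$. Moreover, the matchings are perfect, so (F1) and Lemma~\ref{lem:size} give
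\begin{equation}\label{eq:start}
\lambda_\pi(T)=\mu(W_\pi)\le\tau\qquad\text{ever since $T$ was picked.}
\end{equation}

At any time, let $C$ be the last of $C_0,\dots,C_\ell$ picked so far, or $C_0$ if there is none. We follow the nonempty set $X:=W_C$. The live vertices of $T$ all lie in $C$, and hence in $X$ or in the target of $C$, so $|V\cap T|\le2|X|$. The average $s_C(X)$ starts at $0$ and changes in four ways.
\begin{itemize}
\item \textit{$C$ picks a child other than its last.} As before, the average does not rise.
\item \textit{$C=C_i$ picks its last child $C_{i+1}$.} Then $X$ shrinks from $C_{i+1}$ to $W_{C_{i+1}}$ and the anchor stays $\pi$. By~\eqref{eq:gamma}, the average grows by a factor of at most $1/\gamma$.
\item \textit{$T$ is picked.} This adds $\eps\lambda_\pi(W_T)\le\eps\tau/\gamma$, by~\eqref{eq:gamma} and~\eqref{eq:start}.
\item \textit{There is a hit on $C$ or on its anchor.} By $C\subseteq T$ and (F1), these hits are charged to $Y:=T$. They add at most $\delta$ in total.
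\end{itemize}
At all times, therefore,
\begin{equation}\label{eq:score}
s_C(X)\le(\eps\tau+\delta)/\gamma^d\le\eps/40 .
\end{equation}

The set $X$ omits the present target of $C_\ell$, so we go back by one pick. Let $X'$ be the value of $X$ just before the latest event of the first two kinds, or let $X':=T$ if there was no such event after $T$ was picked. A cluster has no target when it picks, so $X'$ contains $V\cap T$ from then on. The present $X$ arises from $X'$ by dropping one of at least two children or by keeping at least a $\gamma$-fraction, so $|X'|\le2|X|$.

We claim that now $\lambda_\pi(X')\le\frac1{40}+\frac1{100}$. For $X'=T$ this follows from~\eqref{eq:start}. Otherwise, \eqref{eq:score} gives $\eps\lambda_\pi(X')\le\eps/40$ just before that latest event, and by Lemma~\ref{lem:charge} the later hits on $\pi$ add at most $\delta=\eps/100$. This proves the claim. Finally, $|V\cap T|\ge(1-\tau)|X|$ by Lemma~\ref{lem:size}, so
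\[\sum_{u\in V\cap T}\lambda_\pi(u)\;\le\;0.035\,|X'|\;\le\;0.07\,|X|\;\le\;\tfrac1{10}|V\cap T|.\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The remaining sections prove the corollaries.

\section{Oblivious Routing on a Semi-Hypercube}\label{sec:oblivious}

The routing below, with its home clusters and its potential, follows~\cite{HR25}. The shortcut is to sample from whole clusters, dead vertices included. Every step of a greedy path is then exactly uniform, and a union bound replaces an induction.

\begin{theorem}\label{thm:oblivious}
A $(k,d,\tau)$-semi-hypercube $H[V]$ with $\tau\le\frac1{27d}$ and $k\ge27\cdot2^d$ has an oblivious routing of length $\bigO(d^3)$ with congestion $\bigO(d\,5^d)$ on demands of load $1$. A path can be sampled with expected work $\bigO(d^3)$, given a table of partners and, for each cluster, its number of live vertices and an array of its healthy children.
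\end{theorem}

\begin{proof}
Let $U_\sigma$ be the union of the healthy children of $\sigma$, and let $K_j(v)$ be the cluster of height $j$ containing $v$. The \textit{home} of a live vertex $v$ is the lowest critical cluster containing it, or the root if there is none. If $\sigma$ is the home of $v$, then $v\in U_\sigma$ and $|V\cap\sigma|\le2|U_\sigma|$.

\textbf{Greedy Paths.} Let the home $\sigma$ of $v$ have height $q$, and let $z\in U_\sigma$. The \textit{greedy path} between $z$ and $v$ is $x_q=z,x_{q-1},\dots,x_0=v$, where $x_j$ is the partner of $x_{j+1}$ in $K_j(v)$. If $z$ is uniform in $U_\sigma$, then each $x_j$ with $j<q$ is uniform in the healthy cluster $K_j(v)$. So the path contains a dead vertex with probability at most $d\tau\le\frac1{27}$.

Call $v$ \textit{central} if its home contains $V$. All central vertices have the same home $\sigma$, since of two different such homes the lower would be critical and contain both vertices. To connect two central vertices, we sample $z\in U_\sigma$ until the greedy paths to both are live. A trial succeeds with probability at least $\frac12$. We bring every other vertex to a central one by a sequence of hops.

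\textbf{Hops.} Let $v$ be non-central, with home $\sigma$. Let $T\supseteq\sigma$ be the highest cluster with $V\cap T=V\cap\sigma$, let $g$ be its height, and let $p\geq1$ be the number of clusters from $\sigma$ to $T$ inclusive. These $p$ clusters are critical, and $|U_\sigma|\ge k^{g-p}$. The cluster $T$ has a live sibling, and all its live siblings are healthy.

Sample $z\in U_\sigma$ and a healthy sibling $S$ of $T$, uniformly and independently, and let $y$ be the partner of $z$ in $S$. Reject and resample in the following three cases.
\begin{itemize}
\item \textit{The greedy path between $z$ and $v$ has a dead vertex.} This has probability at most $\frac1{27}$.
\item \textit{$z$ is live and $y$ is dead.} By the connectivity condition, this has probability at most $\frac1{10}|V\cap T|/|U_\sigma|\le\frac15$.
\item \textit{$y$ lies in more than $p$ critical clusters inside $S$.} Each cluster has at most one critical child, so $S$ has at most $\binom g{p+1}k^{g-p-1}$ such vertices. Given $S$, the vertex $y$ is uniform over $|U_\sigma|$ vertices, so this has probability at most $2^d/k\le\frac1{27}$.
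\end{itemize}
Again a trial succeeds with probability at least $\frac12$. The \textit{hop} follows the greedy path from $v$ to $z$ and then the edge $zy$. We call $g$ its \textit{level}.

\textbf{Length.} Consider the sum of the heights of the critical clusters containing the current vertex. Above height $g$, the vertices $v$ and $y$ lie in the same clusters. Otherwise $v$ lies in critical clusters of heights $g,\dots,g-p+1$, while $y$ lies in at most $p$ critical clusters, of distinct heights below $g$. So every hop lowers the sum, and we reach a central vertex within $d^2$ hops. A hop has at most $d+1$ edges and a trial takes work $\bigO(d)$, which gives the bounds on length and work.

\textbf{Congestion.} Fix a demand of load $1$, and weight the hop sequences from the two ends of each pair by the value of the pair. Let $w_g$ be the maximum over vertices $y$ of the expected weight of the level-$g$ hops ending at $y$. For fixed $y$ and $g$, all these hops leave the same cluster $T$, the critical sibling of $K_g(y)$. A hop that enters $T$ from outside has level above $g$, since its healthy cluster $S$ contains $T$ and differs from it. So the expected weight leaving $T$ is at most $|V\cap T|(1+\sum_{i>g}w_i)$. Given its starting vertex, a level-$g$ hop out of $T$ ends at $y$ with probability at most $2/|U_\sigma|\le4/|V\cap T|$. Hence
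\[w_g\le4\Big(1+\sum_{i>g}w_i\Big),\qquad\text{and so}\qquad1+\sum_{g=0}^{d-1}w_g\le5^d.\]

Thus each vertex $v$ is the end $x_0$ of greedy paths of expected weight at most $5^d$. Fix a vertex $x$ and an index $j$, and let $K:=K_j(x)$. Rejection at most doubles probabilities. So a greedy path with end $v$ has $x_j=x$ with probability at most $2/|K|$ if $v\in K$ has its home above $K$, at most $2/|U_K|$ if $v\in U_K$ has home $K$, and $0$ otherwise. Summing over $v$ and $j$, the weight visiting $x$ is at most $4(d+1)5^d$. Every vertex of a route lies on one of its greedy paths, so the congestion is $\bigO(d\,5^d)$.
\end{proof}

\section{Deterministic Decremental Routing on a Semi-Hypercube}\label{sec:explicit}

The explicit routing of~\cite{HR25} continually rebalances its paths. When the graph only shrinks, there is no need to: a new pair can always be routed without moving an old one.

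\begin{theorem}\label{thm:explicit}
Let $\tau\le\frac1{20}$ and $n=k^d$. Suppose that $H[V]$ loses vertices in batches and is a $(k,d,\tau)$-semi-hypercube between batches. Between batches, pairs are added to and removed from an integral demand of load $L$ on $V$, and a pair is also removed whenever a vertex on its path dies. One can deterministically give each added pair a path of length less than $3^d$, never changing it afterwards, so that every vertex is visited at most $23^d\max(k,L)$ times by the current paths. Adding or removing a pair takes work $\bigO(3^dk\log n)$, and a death takes additional work $\bigO(kd\log n)$.
\end{theorem}

\begin{proof}
A \textit{request} in a cluster $\sigma$ asks for a path between two live vertices $s,t\in\sigma$. Demand pairs are requests in the root. We serve each request by at most three requests one level down, and a request in a leaf by the trivial path. Removing a pair removes all requests derived from it. We show by induction on $j$ that the current requests at depth $j$ have load at most $L_j:=23^j\max(k,L)$. For $j=d$ this is the bound on visits.

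Let $\sigma$ have depth $j<d$ and $k'$ healthy children, and let $A\ni s$ and $A'\ni t$ be children of $\sigma$. If $A=A'$, we pass the request to $A$. Otherwise $k'\ge1$. An \textit{arc} of $\sigma$ is an ordered pair $(u,u')$ of live vertices in $\sigma$ such that $u'$ is the partner of $u$ in some child of $\sigma$, where $u'=u$ is allowed. The arc is \textit{free} if this child is healthy and fewer than $5L_j/k'$ current requests in $\sigma$ use the arc.

At least $\frac9{10}k'|V\cap A|$ arcs lead from $A$ to healthy children. This is the connectivity condition if $A$ is critical, and follows from $2\tau\le\frac1{10}$ if $A$ is healthy. Arcs from $A$ are used only by requests with an end in $A$, so at most $\frac15k'|V\cap A|$ of these arcs are not free. Each child receives at most $|V\cap A|$ arcs from $A$. Hence free arcs from $A$ reach at least $0.7k'$ healthy children, and the same holds for $A'$. So some child $B$ is reached by free arcs $(u,u')$ from $A$ and $(w,w')$ from $A'$. We use these two arcs and issue the requests $(s,u)$ in $A$, $(u',w')$ in $B$ and $(w,t)$ in $A'$. By induction, a request in a cluster of height $i$ gets a path of length at most $3^i-1$.

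Since $k'$ never increases, every arc is used at most $5L_j/k'+1$ times, for the current value of $k'$. If any arc of $\sigma$ is in use, then $\sigma$ has $r\geq 2$ live children, and $r\le k'+1\le2k'$. A vertex is the tail of at most $r$ arcs and the head of at most $r$ arcs. Its load at depth $j+1$ is therefore at most
\[L_j+2r(5L_j/k'+1)\le21L_j+2k\le L_{j+1}.\]

For each ordered pair of children, keep the arcs between them in a heap ordered by use. Then $B$ and the two arcs are found with work $\bigO(k\log n)$, and a death removes $\bigO(kd)$ arcs.
\end{proof}

\section{Pruning General Routers Through Embedding}\label{sec:embedding}

As in~\cite{HR25}, we embed a semi-hypercube into $G$ and keep the vertices that lie on its surviving paths. The bound on $d$ gives $(\log n)^{\bigO(d)}=n^{\bigO(1/d)}$, which we use throughout.

\begin{proof}[Proof of Corollary~\ref{cor:oblivious}]
Let $\tau:=\frac1{100d}$ and $k:=\max(\lceil n^{1/d}\rceil,27\cdot2^d)$. The first term is the larger unless $n$ is bounded, so $n\le k^d\le\bigO(2^dn)$. Let $H$ be the $(k,d)$-semi-hypercube in which strings are adjacent when they differ in one position. Choose a map $f$ from $[k]^d$ onto $V(G)$ with preimages of size $\bigO(2^d)$. The pairs $(f(x),f(y))$ for $xy\in E(H)$ form a demand of load $n^{\bigO(1/d)}$. Routing it is the initialization step named in the statement, and gives paths $\Pi(xy)$ of length $\bigO(h)$ and congestion $\kappa'=\kappa\cdot n^{\bigO(1/d)}$.

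The \textit{territory} of $x\in[k]^d$ consists of the $\bigO(kdh)$ vertices on the paths $\Pi(xy)$, over all neighbors $y$ of $x$, live or dead. We run Algorithm~\ref{alg:main} on $H$ and let $V'$ be the union of the territories of the live vertices. When an edge $e$ of $G$ is deleted, we go through all paths $\Pi(xy)$ that contain $e$ and call \textsc{Delete} on each of $x,y$ that is still live. Hence every path $\Pi(xy)$ with a live end is intact and lies in $G[V']$. By Theorem~\ref{thm:main}, one edge deletion kills at most $2\kappa'\cdot\bigO(d\log n)^d=\kappa\cdot n^{\bigO(1/d)}$ vertices of $H$. So it removes at most $\kappa h\cdot n^{\bigO(1/d)}$ vertices from $V'$.

Each vertex $a$ of $G$ keeps a doubly linked list of the live $x$ whose territory contains it, each with a position of $a$ on some path $\Pi(xy)$. The first entry is the \textit{owner} of $a$, and the part of that path from $a$ to $f(x)$ is its \textit{access path}. The vertex leaves $V'$ when its list becomes empty. A death in $H$ removes $\bigO(kdh)$ list entries, and the tables of Theorem~\ref{thm:oblivious} take work $\bigO(kd)$ to update. This gives the work bound.

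To route between $a,b\in V'$, sample a path between their owners by Theorem~\ref{thm:oblivious}, map it into $G$ by $\Pi$, and attach the two access paths. The length and the expected work are $\bigO(hd^3)$. A demand of load $1$ on $V'$ becomes a demand of load $\bigO(kdh)$ on the owners, which causes congestion $\bigO(kdh\cdot d\,5^d\cdot\kappa')$ in $G$. Each path $\Pi(xy)$ carries $\bigO(h)$ access paths, which adds $\bigO(\kappa'h)$. The total is $\kappa h\cdot n^{\bigO(1/d)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Use the same construction, and route between the owners by Theorem~\ref{thm:explicit} with load $L'=\bigO(Lkdh)$. The bounds on length and congestion follow as above. In an update, remove $D^-$ and all pairs whose path in $H$ has a dead vertex. The latter include all pairs with a changed owner, since an owner changes only by dying. Their number is at most $\kappa\cdot n^{\bigO(1/d)}\cdot23^d\max(k,L')=L\kappa h\cdot n^{\bigO(1/d)}$. Then add those that are still in $D$, along with $D^+$, using the current owners. Computing one path and writing out its image in $G$ takes work $h\cdot n^{\bigO(1/d)}$. This gives the bounds for updates and for the at most $Ln$ initial pairs.
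\end{proof}

\end{document}
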